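# Robust Chaos in a Limit Cycle Oscillator under Arbitrarily Weak Time Delayed Nonlinear Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Stuart–Landau oscillator with time delayed linear and quadratic feedbacks. Chaos in this model has been seen numerically, at strong nonlinear feedback and interrupted by periodic windows. We prove that for every sufficiently small nonzero strength $K_2$ of the quadratic feedback there is an open set of the other parameters for which the oscillator has a chaotic attractor of Lorenz type. Every orbit on the attractor has a positive Lyapunov exponent, the entropy is of order $|K_2|$, and the basin contains no stable periodic orbit. The proof locates a periodic state of the linear feedback problem at which a fold coincides with a modulational instability at half the rotation frequency. The quadratic feedback drives this modulation parametrically and reduces the dynamics to a small perturbation of the Shimizu–Morioka system.

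## I. Introduction

Time delay changes the behavior of limit cycle oscillators in several ways. It can quench their oscillations and it can create coexisting states of different frequencies [1,2]. Reddy, Sen and Johnston [3] showed that much of this variety is present in one oscillator driven by its own past,

$$\dot Z=(a+i\omega-|Z|^2)Z-K_1Z(t-\tau)-K_2Z^2(t-\tau),\tag{1}$$

where $Z$ is complex and the parameters are real. They obtained the death regions and periodic states for $K_2=0$, and explored the case $K_2\neq0$ numerically. In their bifurcation diagram a small $K_2$ leaves a simple limit cycle. The chaotic orbits they report need $K_2$ of order one or larger, and the chaotic regions contain periodic windows.

Much has since been learned about the Hopf bifurcations and periodic states of the linear feedback problem [4–7], but we know of no proof of chaos for Eq. (1). For other delay equations, chaos has been established through transverse homoclinic orbits, first for specially constructed feedbacks [8] and very recently for the Mackey–Glass equation [9]. That method produces a chaotic invariant set. It does not show that the set attracts an open set of initial data, nor does it exclude stable periodic orbits nearby.

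Here we prove that Eq. (1) has a chaotic *attractor*, that it exists on an *open* set of parameters, and that an *arbitrarily weak* quadratic feedback is enough. Rescaling $t$ and $Z$ replaces $(a,\omega,K_1,K_2,\tau)$ by $(a\tau,\omega\tau,K_1\tau,K_2\sqrt\tau,1)$. We therefore set $\tau=1$ and work in the phase space $\mathcal C=C([-1,0],\mathbb C)$.

**Theorem.** *There are a point $p_*=(a_*,\omega_*,K_{1*})$ with*

$$2.19<a_*<2.26,\qquad 6.62<\omega_*<6.76,\qquad 1.64<K_{1*}<1.69,$$

*a constant $c_0>0$, and an open set $\mathcal P$ of parameters $(a,\omega,K_1,K_2)$ with the following properties. For every $K_2$ with $0<|K_2|<c_0$, the slice of $\mathcal P$ at $K_2$ lies within $|K_2|/c_0$ of $p_*$ and has volume at least $c_0K_2^4$. At every point of $\mathcal P$, Eq. (1) has a compact invariant set $\Lambda\subset\mathcal C$ such that:*

1. *$\Lambda$ is asymptotically stable in $\mathcal C$, and lies within $|K_2|/c_0$ of a circular limit cycle of the problem with parameters $p_*$ and $K_2=0$.*
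2. *Every solution in $\Lambda$ has largest Lyapunov exponent at least $c_0|K_2|$. In particular, the basin of $\Lambda$ contains no stable periodic orbit.*
3. *The topological entropy per unit time on $\Lambda$ lies between $c_0|K_2|$ and $|K_2|/c_0$.*

The general mechanism is known. Shilnikov, Shilnikov and Turaev [10] showed that the Shimizu–Morioka system is a normal form for periodic orbits with multipliers $(1,-1,-1)$. Turaev and Shilnikov [11] showed that a Lorenz attractor remains robustly chaotic under small periodic perturbations. These ideas have been applied to Hénon-like maps and to symmetric normal forms [12,13]. We also rely on the computer-assisted theorem of Capiński, Turaev and Zgliczyński [14] that the Shimizu–Morioka system has a Lorenz attractor. Our contribution is to find this degeneracy in Eq. (1), to prove that all other modes are damped there, and to show that none of the required coefficients vanishes.

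Section II treats linear feedback and locates the resonant periodic state. Section III adds the quadratic feedback, derives the normal form and proves the theorem. Section IV discusses the result and its limits.

## II. Time delayed linear feedback

### A. Periodic solutions

Let $K_2=0$. The wave $Z=Re^{i\Omega t}$ solves Eq. (1) when

$$r\equiv R^2=a-B,\qquad \Omega=\omega+C,\qquad B=K_1\cos\Omega,\quad C=K_1\sin\Omega .\tag{2}$$

Put $P=B-iC$ and $Z=Re^{i\Omega t}(1+w)$, and let a subscript $\tau$ denote evaluation at $t-1$. The linearized equation is

$$\mathcal Lw\equiv\dot w+r(w+\bar w)-P(w-w_\tau)=0 .$$

With $E=1-e^{-\lambda}$, its characteristic matrix for the pair $(w,\bar w)$ is

$$M(\lambda)=\begin{pmatrix}\lambda+r-PE&r\\ r&\lambda+r-\bar PE\end{pmatrix},$$

and the determinant is

$$Q(\lambda)=(\lambda-BE)(\lambda-BE+2r)+C^2E^2.\tag{3}$$

Two waves merge in a fold when $B=1$. Near a fold with $\sin\Omega\ne0$ we use $(r,\Omega,\delta)$ as local parameters, defined by

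$$a=1+r,\qquad K_1=\sec\Omega,\qquad \omega=\Omega-\tan\Omega+\delta .\tag{4}$$

For $\delta=0$ the wave of amplitude $\sqrt r$ and frequency $\Omega$ is exactly at a fold, with $C=\tan\Omega$. Then

$$Q(\lambda)=(r+C^2)\lambda^2+O(\lambda^3).\tag{5}$$

One zero root comes from rotational symmetry and the other from the fold.

### B. A resonant periodic state

We look for roots $\lambda=2ix$, $x>0$, with $B=1$. If $\sin x=0$ then $Q=\lambda(\lambda+2r)\neq0$, so we may define

$$c=\cot x,\qquad \sigma=\frac1x-\cot x,\qquad N=1+\sigma c .$$

Then $2/E=1-ic$ and $(\lambda-E)/E=x(i-\sigma)$, so that

$$Q/E^2=x(i-\sigma)\,[\,x(i-\sigma)+r(1-ic)\,]+C^2 .$$

The imaginary part vanishes when $rN=2x\sigma$. For $r>0$ this excludes $\sigma=0$ and hence $N=0$. Using the real part as well, $2ix$ is a root exactly when

$$r=\frac{2x\sigma}{N},\qquad C^2=x^2(1+\sigma^2)\,\frac{2-N}{N}.\tag{6}$$

We take the branch with negative $C$,

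$$C=\frac{xn}{N},\qquad n=-\sqrt{(1-\sigma^2c^2)(1+\sigma^2)},\tag{7}$$

and restrict $x$ to $[1.33,1.35]$. On $(0,\pi)$ the function $c$ decreases, while $\sigma$ is positive and increases. The end values $\cot1.33=0.2455\ldots$ and $\cot 1.35=0.2244\ldots$ therefore give

$$\begin{gathered}0.224<c<0.246,\qquad 0.506<\sigma<0.517,\qquad 1.113<N<1.128,\\ -1.12<n<-1.11,\qquad 1.19<r<1.26,\qquad -1.36<C<-1.30 .\end{gathered}\tag{8}$$

Since $\tan 5.32<-1.43$ and $\tan5.40>-1.22$, there is an $x_*\in(1.33,1.35)$ with $\tan4x_*=C(x_*)$. Put $\Omega_*=4x_*$ and $r_*=r(x_*)$, and define $p_*$ by Eq. (4) with $\delta=0$. As $\cos\Omega_*>0$, we have $K_{1*}=\sqrt{1+C^2}$, and (8) gives the bounds stated in the theorem.

At $p_*$ the wave is at a fold and has characteristic roots $\pm i\Omega_*/2$. We call this the critical point.

### C. Stability of the remaining modes

We show that at the critical point all roots other than $0$ and $\pm2ix_*$ have negative real part. Fix $B=1$ and $r=r_*$ in Eq. (3), and let $C^2$ increase from $0$ to its critical value $C_*^2<2$. Roots with $\mathrm{Re}\,\lambda\ge0$ stay bounded because $|E|\le2$ there. By Eq. (5), the zero root stays exactly double.

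At $C=0$ there is no other root with $\mathrm{Re}\,\lambda\ge0$. Indeed, for such $\lambda\ne0$,

$$|E/\lambda|=\Big|\int_0^1e^{-\lambda s}ds\Big|<1,\qquad \mathrm{Re}(\lambda-E+2r)\ge2r-2>0 .$$

A root can thus enter the right half plane only through a point $\pm2ix$ satisfying Eq. (6). That equation forces $N>0$, and there are two cases.

* If $x>\pi$, then $N=1+\sigma/x-\sigma^2\le1+1/(4x^2)<1.03$. Hence $C^2>9$, which is outside our range.
* If $0<x<\pi$, then $2x/r_*=1/\sigma+c$. The left side increases with $x$ and the right side decreases. Hence $x=x_*$ and $C^2=C_*^2$.

So no root lies in the open right half plane for $C^2<C_*^2$. By continuity the same holds at $C_*^2$, where the only nonzero imaginary roots are $\pm2ix_*$.

### D. The critical mode

All quantities in this subsection are evaluated at the critical point, with $\lambda=2ix$. Differentiating Eq. (3) gives

$$Q_\lambda=2EG,\qquad G=2ix+r-1+K_1^2e^{-2ix}.$$

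We have $\cos2x<-0.88$ and $0<\sin2x<0.47$. With (8), this puts $G$ in the open second quadrant and $E$ in the open first quadrant. In particular the root is simple, and it continues to a root $\lambda(r,\Omega)$ for the nearby folds.

*Unfolding of the resonance.* Let

$$\nu(r,\Omega)=\lambda(r,\Omega)-i\Omega/2 .$$

Implicit differentiation with $B=1$ and $C=\tan\Omega$ yields

$$-G\,\nu_r=x(i-\sigma),\qquad -G\,\nu_\Omega=CK_1^2E+iG/2 .$$

The first number lies in the open second quadrant and the second in the open third quadrant. They are linearly independent over $\mathbb R$, so $(r,\Omega)\mapsto\nu$ is a local diffeomorphism onto a neighborhood of $0\in\mathbb C$.

*Frequency shift along the branch.* Now keep $a$ and $K_1$ fixed and follow the waves (2) with frequency $\Omega+v$. Then $dB/dv=-C$ and $dr/dv=C$. From Eq. (3), $\partial_vQ=2CEJ$, where

$$J=\lambda/E+\lambda+r-1=xc+r-1+3ix$$

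lies in the open first quadrant. Thus $\mathrm{Im}(J/G)<0$. Since $C<0$,

$$g\equiv\frac{d\lambda}{dv}=-\frac{CJ}{G}\quad\text{satisfies}\quad \mathrm{Im}\,g<0 .\tag{9}$$

*The null vector.* By Eqs. (6) and (7), the first row of $M(2ix)$ is proportional to $\big(-\sigma^2c+i(1+n),\ \sigma(1-ic)\big)$. The null vector is therefore $(1,\beta)^T$, with

$$\beta=\frac{\sin x}{\sigma}\,e^{-ix}\,b,\qquad b=1+n+i\sigma^2c .$$

Because $M$ is symmetric, $(1,\beta)$ is also a left null vector.

From (8), $-0.12<\mathrm{Re}\,b<-0.11$ and $0.057<\mathrm{Im}\,b<0.066$, so $149^\circ<\arg b<155^\circ$. Also $76.2^\circ<x<77.4^\circ$. It follows that

$$71^\circ<\arg\beta<79^\circ,\qquad 73^\circ<\arg(\bar\beta e^{2ix})<84^\circ .\tag{10}$$

## III. Nonlinear feedback effects

### A. Reduction to a center manifold

We first turn the neighborhood of the wave into the neighborhood of an equilibrium. Introduce an auxiliary phase $\phi$ and a variable $\zeta$ by

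$$Z=Re^{i\phi}(1+u),\qquad \dot\phi=\Omega+\mathrm{Im}\,u,\qquad \zeta=K_2e^{i\phi},$$

where $R=\sqrt r$ and $\Omega$ are the parameters of Eq. (4). With $\Theta=-\Omega-\int_{t-1}^t\mathrm{Im}\,u\,ds$, Eq. (1) becomes

$$\begin{aligned}\dot u&=\big[a+i(\omega-\Omega-\mathrm{Im}\,u)-r|1+u|^2\big](1+u)-K_1e^{i\Theta}(1+u_\tau)-R\zeta e^{2i\Theta}(1+u_\tau)^2,\\ \dot\zeta&=i(\Omega+\mathrm{Im}\,u)\zeta .\end{aligned}\tag{11}$$

This is a smooth autonomous retarded equation. It conserves $|\zeta|=|K_2|$, and for $\delta=0$ it has the equilibrium $u=\zeta=0$.

At $\zeta=0$ the linearization is $\mathcal L(u+i\int\mathrm{Im}\,u\,dt)=0$. The full characteristic function is therefore

$$Q(\lambda)\,\frac{\lambda+1}{\lambda}\,(\lambda^2+\Omega^2).$$

By Section II, at the critical point its imaginary roots are $0$, $\pm i\Omega/2$ and $\pm i\Omega$. They are all simple, and the other roots have negative real part.

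We use the center manifold theorem for retarded equations with parameters [15,16] in the following form. For any prescribed finite smoothness, there is a locally invariant manifold through the equilibrium, tangent to the center eigenspace and smooth in the parameters. It contains all solutions that remain near the equilibrium for all time. While a solution stays near the equilibrium, its distance from the manifold is bounded by a constant times the initial distance times a decaying exponential.

In our case the manifold has coordinates $(v,A,\zeta)\in\mathbb R\times\mathbb C\times\mathbb C$. For fixed $K_2\neq0$ it carries a flow in the four variables $(v,A,\phi)$.

The history of $Z$ is recovered through the map

$$\Pi(u,\phi)(s)=R\exp\Big(i\phi+i\Omega s-i\int_s^0\mathrm{Im}\,u\Big)\,(1+u(s)),\qquad -1\le s\le0,$$

which takes solutions of (11) to solutions of (1). We need two of its properties.

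* *$\Pi$ is open near $u=0$.* Its derivative in $u$ is, up to a nonvanishing factor, the identity plus a Volterra operator, and so is invertible.
* *$\Pi$ embeds the four dimensional manifold in $\mathcal C$* for small $v$, $A$, $K_2$ and parameters near the critical point. At $u=0$ the kernel of $D\Pi$ has $u$-component proportional to $ie^{-s}$. This is the eigenfunction of the root $-1$ and does not lie in the center eigenspace. Moreover $\Pi$ is injective on the circle $u=0$.

### B. The normal form

Give weight one to $v$, $A$, $\zeta$, $r-r_*$ and $\Omega-\Omega_*$, and weight two to $\delta$. Write $O_j$ for smooth terms of weight at least $j$.

For $\delta=0$ we diagonalize the linear part smoothly in $(r,\Omega)$. The eigenvalues belonging to $v$, $A$ and $\zeta$ are $0$, $\lambda(r,\Omega)$ and $i\Omega$. At the critical point their frequencies are in the ratio $0:1:2$. The resonant terms of weight two are then:

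* $\delta$, $v^2$, $|A|^2$ and $|\zeta|^2$ in the equations for $v$ and $\phi$;
* $vA$ and $\zeta\bar A$ in the equation for $A$.

All other terms of weight at most two are removed by the usual polynomial changes of $v$, $A$ and $\phi$. We keep the definition $\zeta=K_2e^{i\phi}$ with the new phase.

The zero mode has $\mathrm{Im}\,u\neq0$, since $\mathcal Lu=2ru$ for a real constant $u$. We may therefore take $\dot\phi-\Omega$ itself as the coordinate $v$. The result is

$$\begin{aligned}\dot\phi&=\Omega+v,\\ \dot v&=k_0\delta+k_1v^2+k_2|A|^2+k_3K_2^2+O_3,\\ \dot A&=(\lambda(r,\Omega)+gv)A+e\,\zeta\bar A+O_3 .\end{aligned}\tag{12}$$

For $K_2=0$ the equilibria near $A=0$ are the waves of frequency $\Omega+v$, and they have $\delta=O(v^2)$. Comparing eigenvalues shows that $g$ is the number in Eq. (9).

To find the other coefficients, write $Z=Re^{i\phi}(1+w)$ on the manifold, with $w$ a smooth function of the coordinates. Put $\chi=-\int_{t-1}^tv\,ds$ and $f=Re^{-2i\Omega}$. Equation (1) reads exactly

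$$\dot w+iv(1+w)=\big[P+i\delta-r(w+\bar w+|w|^2)\big](1+w)-Pe^{i\chi}(1+w_\tau)-f\zeta e^{2i\chi}(1+w_\tau)^2,\tag{13}$$

with $P=1-iC$. We match terms in this identity.

*First order.* After normalizing $A$,

$$w=\rho v+A+\bar\beta\bar A+\gamma_1\zeta+\bar\gamma_2\bar\zeta+O_2 .$$

The terms in $v$ give $\mathrm{Re}\,\rho=C/(2r)$. Shifting $\phi$ by a multiple of $v$ preserves the form (12), and we use this freedom to make $\rho$ real.

The terms in $\zeta$ give $M(i\Omega)(\gamma_1,\gamma_2)^T=(-f,0)^T$. Thus

$$\gamma_1=-\frac{fm_2}{D},\qquad \gamma_2=\frac{fr}{D},\qquad D=m_1m_2-r^2,$$

where the diagonal entries of $M(i\Omega)$ are

$$m_1=r-1+\frac2{K_1}-K_1+i\Big[\Omega-C\Big(\frac2{K_1}-1\Big)\Big],\qquad m_2=r-1+K_1+i(\Omega-C).$$

From (8) and $1.64<K_1<1.69$ we obtain

$$-0.32<\mathrm{Re}\,m_1<-0.16,\quad \mathrm{Im}\,m_1>5.32,\qquad 1.83<\mathrm{Re}\,m_2<1.95,\quad 6.62<\mathrm{Im}\,m_2<6.76 .$$

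Hence $90^\circ<\arg m_1<94^\circ$ and $73^\circ<\arg m_2<75^\circ$. Subtracting $r^2$ turns $m_1m_2$ toward the negative real axis, so

$$163^\circ<\arg D<180^\circ .\tag{14}$$

*Second order, zero frequency.* Here $\chi=-v+\dot v/2+O_3$, and the term $\rho v$ of $w$ contributes $\rho v-\rho\dot v$ to $w_\tau$. The unknown second order part of $w$ enters only the real part of Eq. (13). The imaginary part is

$$\rho v^2=\delta+2r\,\mathrm{Im}\beta\,|A|^2-\Big(\tfrac12\dot v-\rho v^2+C\rho\dot v+\tfrac12Cv^2\Big)+\text{const}\cdot K_2^2 .$$

Therefore

$$k_0=\frac{2r}{r+C^2}>0,\qquad k_1=-\tfrac12Ck_0>0,\qquad k_2=2rk_0\,\mathrm{Im}\,\beta>0,\tag{15}$$

where the last inequality follows from (10). The value of $k_3$ will not matter.

*Second order, the term $\zeta\bar A$.* The relevant part of Eq. (13) is

$$\mathcal Lw=-r(w^2+2|w|^2)-2f\zeta w_\tau .$$

Let $W\in\mathbb C^2$ be the coefficient of $\zeta\bar A$ in $(w,\bar w)$. Collecting this monomial in the equation and in its conjugate gives

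$$M(2ix)W+e\,M'(2ix)\binom1\beta=-2\binom{r(\gamma_1+\gamma_1\bar\beta+\gamma_2\bar\beta)+f\bar\beta e^{2ix}}{r(\gamma_1+\gamma_2+\gamma_2\bar\beta)} .$$

Multiplying on the left by the null vector $(1,\beta)$ eliminates $W$:

$$e\,(1,\beta)M'(2ix)\binom1\beta=-\frac{2f}{D}\,S,$$

$$S=-rm_2(1+2\,\mathrm{Re}\,\beta)+r^2(|\beta|^2+2\,\mathrm{Re}\,\beta)+D\bar\beta e^{2ix}.$$

The first term of $S$ has negative imaginary part, because $\mathrm{Im}\,m_2>0$ and $\mathrm{Re}\,\beta>0$. The second term is real. By (10) and (14), the third has argument between $236^\circ$ and $264^\circ$. Hence $\mathrm{Im}\,S<0$, and

$$e\neq0 .\tag{16}$$

The quadratic feedback thus acts as a parametric drive on the half frequency modulation.

### C. Reduction to the Shimizu–Morioka system

Write $g-i/2=d\,(h-i)$ with $d$ and $h$ real. By Eq. (9), $d>0$. Let $\kappa=|eK_2|$, which is positive by (16), and choose $\theta_0$ so that $eK_2e^{-2i\theta_0}=i\kappa$. Introduce the scaled variables

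$$v=\frac{\kappa V}{d},\qquad A=\frac{\kappa\,e^{i(\theta_0+\phi/2)}}{\sqrt{dk_2}}\,(X+iY),\qquad s=\frac{\kappa\phi}{\Omega_*},$$

and the scaled parameters

$$\nu_1+i\nu_2=\frac{\nu(r,\Omega)}{\kappa},\qquad \mu=\frac{d\,(k_0\delta+k_3K_2^2)}{\kappa^2}.\tag{17}$$

By Section II D and Eq. (15), any bounded set of values $(\mu,\nu_1,\nu_2)$ is attained for small $K_2$. It requires changes of order $\kappa$ in $r$ and $\Omega$, and of order $\kappa^2$ in $\delta$.

With $q=k_1/d>0$ and a prime denoting $d/ds$, Eq. (12) becomes

$$\begin{aligned}X'&=(\nu_1+hV)X+(1-\nu_2+V)Y+O(\kappa),\\ Y'&=(\nu_1+hV)Y+(1+\nu_2-V)X+O(\kappa),\\ V'&=\mu+qV^2+X^2+Y^2+O(\kappa).\end{aligned}\tag{18}$$

The remainders have period $4\pi$ in $\phi$. They are $O(\kappa)$ together with their first derivatives in $(X,Y,V)$, uniformly in $\phi$ and on bounded sets of variables and scaled parameters.

Given numbers $\alpha$ and $\ell$ and a small $\epsilon>0$, put $V_0=-\epsilon\alpha/(2q)$ and choose

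$$\mu=-qV_0^2,\qquad \nu_1=-hV_0-\tfrac12\epsilon\ell,\qquad \nu_2=V_0-1+\tfrac12\epsilon^2\big(1+\tfrac14\ell^2\big).\tag{19}$$

Now substitute

$$X=\frac{\epsilon^{3/2}}{\sqrt2}\,\xi,\qquad Y=\frac{\epsilon^{5/2}}{2\sqrt2}\big(\eta+\tfrac12\ell\xi\big),\qquad V=V_0+\tfrac12\epsilon^2z,$$

and use $\epsilon s$ as the time. Then Eq. (18) without its remainders becomes

$$\xi'=\eta,\qquad \eta'=(1-z)\xi-\ell\eta,\qquad z'=-\alpha z+\xi^2,\tag{20}$$

up to polynomial terms with coefficients $O(\epsilon)$. Equation (20) is the Shimizu–Morioka system.

The limits are taken in order. We first fix a small $\epsilon$. We then take a small open ball $\mathcal B$ of scaled parameters around the values (19), and finally take $K_2$ small. In this way the equations on the center manifold become as $C^1$-close to (20) as we wish, on any given bounded region, uniformly in $\phi$ and over $\mathcal B$.

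### D. The chaotic attractor

We use the following published result.

**Lorenz attractor of Eq. (20)** [14]. *For an open set of $(\alpha,\ell)$, the flow $\Phi_t$ of (20) has a Lorenz attractor. In particular, there is a bounded open set $U_0$ with $\Phi_t(\overline{U_0})\subset U_0$ for all large $t$, whose maximal invariant set $\Lambda_0$ is pseudohyperbolic. This means that over $\Lambda_0$ the tangent space splits continuously and invariantly into a line $E^s$ and a plane $E^{cu}$, that $E^{cu}$ dominates $E^s$, and that $D\Phi_t$ expands area in $E^{cu}$ at a uniform exponential rate.*

Fix such a pair $(\alpha,\ell)$. The persistence argument below follows the idea of [11], and we give it in the form we need.

*Invariant cones.* Extend the splitting continuously to a neighborhood of $\Lambda_0$. Let $\mathcal K_p$ be the cone of vectors at $p$ whose $E^s$ component is no longer than their $E^{cu}$ component. For a large fixed $T$, domination and area expansion give two properties of $F=\Phi_T$ at the points of $\Lambda_0$:

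* (a) $DF(p)$ maps $\mathcal K_p\setminus\{0\}$ into the interior of $\mathcal K_{F(p)}$.
* (b) $DF(p)$ multiplies area by more than $2$ on every plane contained in $\mathcal K_p$.

By continuity, both hold on the closure of $U=\Phi_{t_1}(U_0)$ for large $t_1$. We may also assume

* (c) $F(\overline U)\subset U$.

These three properties persist under $C^1$-small changes of $F$.

Now let $F$ be the map that advances the flow on the center manifold from $\phi=0$ to $\phi=4\pi m$, written in the coordinates $(\xi,\eta,z)$. Choose the integer $m$ so that $4\pi m\epsilon\kappa/\Omega_*$ is nearest to $T$. By Section III C and Gronwall's inequality, $F$ is $C^1$-close to $\Phi_T$. So it satisfies (a)–(c) for all scaled parameters in $\mathcal B$ and all small $K_2\neq0$.

These parameters form the set $\mathcal P$. It is open, and by Eqs. (4) and (17) its slices have the position and volume stated in the theorem. One iterate of $F$ takes a physical time between $T/(2\epsilon\kappa)$ and $2T/(\epsilon\kappa)$.

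Let $\tilde\Lambda$ be the union of the orbits through $\bigcap_{j\ge0}F^j(\overline U)$, and put $\Lambda=\Pi(\tilde\Lambda)$.

*Attraction.* By (c), $\tilde\Lambda$ is compact and asymptotically stable within the center manifold. Consider a solution of (11) that starts near $\tilde\Lambda$ but off the manifold. Its center coordinates obey the reduced equations with an error bounded by a constant times its distance from the manifold. That error is uniformly small and decays exponentially.

The inclusion (c) is strict, and so is the corresponding inclusion for each of the shrinking neighborhoods $F^j(U)$. The solution therefore stays near $\tilde\Lambda$ and converges to it. Since $\Pi$ is continuous and open and maps solutions to solutions, $\Lambda$ is asymptotically stable in $\mathcal C$. On $\Lambda$ the quantities $w$, $v$, $r-r_*$ and $\Omega-\Omega_*$ are $O(\kappa)$. This proves statement 1.

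*Lyapunov exponents.* By (a) and (b), $DF^j$ multiplies the area of a plane in the cone by at least $2^j$. Hence

$$\|DF^j(p)\|\ge2^{j/2}\qquad\text{for every }p\in U .$$

The map $DF^j$ is the linearized flow followed by a uniformly bounded projection along the flow direction, and $\Pi$ embeds the manifold in $\mathcal C$. Every solution in $\Lambda$ therefore has largest Lyapunov exponent at least $\epsilon\kappa\ln2/(4T)$. A periodic orbit in the basin must lie in $\Lambda$, and so is unstable. This proves statement 2.

*Entropy.* We use a standard volume growth argument. By (a) and uniform continuity, there is a small $\Delta>0$ such that, for $p,p'\in\overline U$,

$$|p'-p|\le2\Delta,\quad p'-p\in\mathcal K_p\quad\Longrightarrow\quad F(p')-F(p)\in\mathcal K_{F(p)} .$$

Take a small flat disc $\Sigma\subset U$ whose plane lies in the cones at all its points. Choose a maximal $(j,\Delta)$-separated subset of $\Sigma$. Then $\Sigma$ is covered by the sets $\Sigma_i$ of points that stay within $\Delta$ of the $i$-th chosen orbit up to iterate $j$.

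By induction, every chord of $F^j(\Sigma_i)$ lies in the cone at its end point. So $F^j(\Sigma_i)$ is a Lipschitz graph over a planar set of diameter $O(\Delta)$, and its area is bounded independently of $i$ and $j$. But the area of $F^j(\Sigma)$ is at least $2^j$ times that of $\Sigma$. The number of separated points is therefore at least a constant times $2^j$, and the entropy of $F$ on $\overline U$ is at least $\ln2$.

By the variational principle, this entropy is carried by the maximal invariant set. It is also at most $3\ln L$, where $L$ is a Lipschitz constant of $F$ that can be chosen independently of $K_2$. Abramov's formula and the bounds on the time of one iterate now give statement 3. Since $\epsilon$, $T$ and $e$ do not depend on $K_2$, one constant $c_0$ serves for all the estimates. ∎

## IV. Summary and Discussion

We have proved that the oscillator (1) has a chaotic attractor on an open set of parameters whose closure meets the plane $K_2=0$. In the units $a=1$ used in [3], the meeting point is near $\tau=2.2$, $\omega=3.0$, $K_1=0.75$. There is thus no positive threshold of nonlinear feedback for chaos in this model, and the chaos found here is free of periodic windows.

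The two feedbacks have separate roles. The delayed linear term creates a fold of periodic states together with a modulation at half their frequency. The quadratic term breaks the rotational symmetry and drives that modulation parametrically. The resulting signal is a nearly circular oscillation with sidebands at $\Omega/2$ and $3\Omega/2$. Their amplitudes are of order $|K_2|$ and vary chaotically on a time scale of order $1/|K_2|$.

The result has some limits. The constant $c_0$ is not computed, and the attractor is small. We have not shown that $\Lambda$ is transitive, although statement 2 applies to every invariant subset of it. The theorem also does not cover the large chaotic orbits displayed in [3], which occur at other parameter values. It would be of interest to follow the region $\mathcal P$ to larger $K_2$ and to find where its robustness is lost.
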